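\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\newcommand{\As}{\operatorname{As}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\bInn}{\overline{\operatorname{Inn}}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Z}{\mathbb{Z}}

\title[Associated groups via Hopf's formula]{The associated groups of racks via Hopf's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ishikawa determined the associated group of an arbitrary rack as a central extension, in terms of second group homology and Pontryagin products. We give a one-page proof of his theorem, including the extension class, from Hopf's formula and a rule for merging conjugation relators.
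\end{abstract}
\maketitle

\section{Introduction}
Quandles \cite{joy,mat}, and more generally racks, axiomatize conjugation in groups. In the other direction, each rack $X$ has an associated group $\As(X)$, in which the rack operation becomes conjugation. This group holds much information about $X$; for instance, the second homology of a quandle can be read off from the action of $\As(X)$ on $X$ \cite{eis}.

The defining presentation of $\As(X)$, however, reveals little of its structure. Ishikawa \cite[Theorem 3.1]{ish} described it for every rack as a central extension of a more accessible group $\bInn(X)$, built from the inner automorphisms and the orbits. The kernel is
$$A\cong H_2(\bInn(X))\Big/\sum_{x\in X}\langle \bar s_x,\Stab_{\bInn(X)}(x)\rangle,$$
and the extension is classified by the projection onto this quotient. His proof constructs a candidate extension from a cohomology class, maps it onto $\As(X)$ by a cocycle calculation, and then defines and verifies an inverse using orbit representatives and lifts. Recently, Nosaka \cite{nos} obtained the formula for $A$ geometrically for connected quandles, from a delooping of a covering of the rack space. We know of no proof other than Ishikawa's that treats all racks and the extension class.

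In this paper, we prove the full theorem (Theorem \ref{main-thm}) by a direct computation of the kernel of the evaluation map $H_2(\bInn(X))\to A$. Hopf's formula turns this into the question of which products of conjugation relators lie in a commutator subgroup. We regard a relator as an arrow between two points of $X$. Consecutive arrows merge into one, a product lying in the commutator subgroup merges down to loops, and loops are Pontryagin products. No candidate extension, inverse map or orbit representatives are needed. Since the argument uses little about $\bInn(X)$, it also gives a formula in terms of $\Inn(X)$ itself; for connected quandles, compare \cite{nos}.

\begin{thm}\label{inn-thm}
For every rack $X$, the kernel $A$ of $\As(X)\to\bInn(X)$ satisfies
$$A\cong H_2(\Inn(X))\Big/\sum_{x\in X}\langle s_x,\Stab_{\Inn(X)}(x)\rangle.$$
\end{thm}

The ingredients have precedents. That closed chains of conjugation relations account for second homology is familiar from groups with Wirtinger presentations; see Simon \cite{sim}, Kuz'min \cite{kuz}, Kim \cite[Theorem 15]{kim} and Akita--Takase \cite{at}. In particular, Kuz'min showed that $H_2$ of such a group is generated by Pontryagin products of generators with elements of their centralizers. Our Lemma \ref{merge-lem} is a counterpart of this fact for stabilizers, which may be smaller than centralizers. Catanese, L\"onne and Perroni \cite{clp} studied the quotient of a free group $F$ by $[F,R]$ and by conjugation relators, and L\"onne \cite{lon} related Hopf's formula to the associated groups of conjugation quandles. For unions of conjugacy classes in finite groups, a description by a reduced Schur multiplier is due to Ellenberg, Venkatesh and Westerland \cite[Theorem 7.5.1]{evw}; see also Wood \cite{woo}. We use none of these results. What we offer as new is the short route to Ishikawa's theorem.

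Section \ref{pre-sec} collects the definitions and recalls Hopf's formula. Theorem \ref{main-thm} is stated and proved in Section \ref{main-sec}. Section \ref{ap-sec} applies the same argument to other quotients of $\As(X)$ and proves Theorem \ref{inn-thm}.

Throughout, homology has integer coefficients, actions are on the right, and $\Stab_G(x)$ is the stabilizer of $x$ in $G$. No finiteness or connectedness is assumed.

\section{Preliminaries}\label{pre-sec}
A \textit{rack} is a set $X$ with a binary operation $*$ for which every map $s_y\colon x\mapsto x*y$ is an automorphism of $(X,*)$. It is a \textit{quandle} if moreover $x*x=x$ for all $x$. The maps $s_y$ generate the \textit{inner-automorphism group} $\Inn(X)$, whose set of orbits on $X$ we call $\mathcal O_X$. The \textit{associated group} is
$$\As(X)=\langle e_x\ (x\in X)\mid e_y^{-1}e_xe_y=e_{x*y}\ (x,y\in X)\rangle.$$
It acts on $X$ through the epimorphism $\psi\colon\As(X)\to\Inn(X)$, $e_x\mapsto s_x$. The identity
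\begin{equation}\label{conj-eq}
w^{-1}e_xw=e_{x\cdot w}\qquad(x\in X,\ w\in\As(X))
\end{equation}
holds for $w=e_y^{\pm1}$ by the relations, and hence for all $w$. It shows that $\Ker\psi$ is central. Abelianizing the presentation, we see that the abelianization of $\As(X)$ is the map $\alpha\colon\As(X)\to\Z^{\oplus\mathcal O_X}$ sending $e_x$ to the orbit of $x$.

Next, let $G$ be a group. The \textit{Pontryagin product} $\langle g,h\rangle\in H_2(G)$ of commuting elements $g,h\in G$ is the class of the bar cycle $[g|h]-[h|g]$. Given a central extension $1\to Z\to E\to G\to1$, a set-theoretic section $\sigma$ with $\sigma(1)=1$ yields a cocycle $\sigma(g)\sigma(h)\sigma(gh)^{-1}$, whose class in $H^2(G,Z)$ classifies the extension. We write
$$\varphi_E\colon H_2(G)\to Z$$
for evaluation of this class. It has two immediate properties.
\begin{itemize}
\item[(E1)] If $p\colon E\to E'$ is a homomorphism of central extensions over the identity of $G$, then $\varphi_{E'}=p\circ\varphi_E$.
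\item[(E2)] If $u,w\in E$ have commuting images $g,h\in G$, then $\varphi_E(\langle g,h\rangle)=u^{-1}w^{-1}uw$.
\end{itemize}
For (E1), use the section $p\circ\sigma$ of $E'$. For (E2), the cocycle takes the value $z=\sigma(g)\sigma(h)\sigma(g)^{-1}\sigma(h)^{-1}$ on $[g|h]-[h|g]$, and $uw=zwu$ because $Z$ is central.

We use Hopf's formula in its usual explicit form.

\begin{thm}[{\cite[Theorem II.5.3 and \S II.5, Exercise 4]{bro}}]\label{hopf-thm}
Let $G=F/R$ with $F$ free, and consider the central extension $E=F/[F,R]$ of $G$ by $Z=R/[F,R]$. Then $\varphi_E$ is an isomorphism from $H_2(G)$ onto
$$Z\cap[E,E]=(R\cap[F,F])/[F,R].$$
\end{thm}

\section{Associated groups of racks}\label{main-sec}
Let $\bInn(X)$ and $A$ be the image and the kernel of
$$\alpha\times\psi\colon\As(X)\to\Z^{\oplus\mathcal O_X}\times\Inn(X),$$
and let $\bar s_x$ be the image of $e_x$. The group $\bInn(X)$ acts on $X$ through $\Inn(X)$, and by (\ref{conj-eq}) the stabilizer of $x$ commutes with $\bar s_x$. The subgroup $A$ is central and lies in $\Ker\alpha=[\As(X),\As(X)]$. Hence $\bInn(X)$ has the free abelianization $\Z^{\oplus\mathcal O_X}$, and evaluation is an isomorphism
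\begin{equation}\label{uct-eq}
H^2(\bInn(X),A)\cong\Hom(H_2(\bInn(X)),A)
\end{equation}
by the universal coefficient theorem.

\begin{thm}[{Ishikawa \cite[Theorem 3.1]{ish}}]\label{main-thm}
Let $X$ be a rack, and let $P\subset H_2(\bInn(X))$ be the subgroup generated by the classes $\langle\bar s_x,f\rangle$ with $x\in X$ and $f\in\Stab_{\bInn(X)}(x)$. There is an isomorphism
$$A\cong H_2(\bInn(X))/P$$
under which the class of the central extension
$$1\to A\to\As(X)\to\bInn(X)\to1$$
corresponds, via {\rm(\ref{uct-eq})}, to the projection $H_2(\bInn(X))\to H_2(\bInn(X))/P$.
\end{thm}

\subsection{Proof of Theorem \ref{main-thm}}\label{proof-sec}
Put $G=\bInn(X)$. Write $G=F/R$, where $F$ is free on symbols $u_x$ ($x\in X$) and $u_x\mapsto\bar s_x$, and let $E$ and $Z$ be as in Theorem \ref{hopf-thm}. Since $A$ is central, $u_x\mapsto e_x$ defines an epimorphism
$$p\colon E\to\As(X)$$
over $G$, with $p^{-1}(A)=Z$. We let $E$ act on $X$ through $p$.

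For $x\in X$ and $w\in E$, define $r(x,w)\in E$ by
$$w^{-1}u_xw=u_{x\cdot w}\,r(x,w).$$
By (\ref{conj-eq}), these elements lie in $\Ker p\subset Z$, so they are central. They include the defining relators $r(x,u_y)$ of $\As(X)$, and therefore they generate $\Ker p$. Conjugating $u_x$ first by $v$ and then by $w$, we get the merging rule
\begin{equation}\label{merge-eq}
r(x,v)\,r(x\cdot v,w)=r(x,vw).
\end{equation}

\begin{lem}\label{merge-lem}
We have $\Ker p\cap[E,E]=\varphi_E(P)$.
\end{lem}
\begin{proof}
Call $r(x,w)$ a \textit{loop} if $x\cdot w=x$. A loop is the commutator $u_x^{-1}w^{-1}u_xw$, which by (E2) equals $\varphi_E(\langle\bar s_x,f\rangle)$, where $f\in\Stab_G(x)$ is the image of $w$. Thus the loops generate $\varphi_E(P)$, and they lie in $\Ker p\cap[E,E]$.

Conversely, let $z\in\Ker p\cap[E,E]$. Since $r(x,w)^{-1}=r(x\cdot w,w^{-1})$ by (\ref{merge-eq}), we can write
$$z=r(x_1,w_1)\cdots r(x_n,w_n).$$
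We show by induction on $n$ that $z$ is a product of loops; the case $n=0$ is trivial. The abelianization of $E$ is that of $F$, the free abelian group on $X$, and there the image of $z$ is
$$\sum_{i=1}^n(x_i-x_i\cdot w_i)=0.$$
Hence $x_1\cdot w_1=x_j$ for some $j$. If $j=1$, the first factor is a loop, and we remove it. If $j\neq1$, then (\ref{merge-eq}) merges the central factors $r(x_1,w_1)$ and $r(x_j,w_j)$ into $r(x_1,w_1w_j)$. Either way we are left with a product of $n-1$ factors that lies in $[E,E]$, and the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}]
Let $\varphi=\varphi_{\As(X)}\colon H_2(G)\to A$. By (E1) and Theorem \ref{hopf-thm}, $\varphi$ is the composite
$$H_2(G)\xrightarrow[\cong]{\ \varphi_E\ }Z\cap[E,E]\xrightarrow{\ p\ }A.$$
Its kernel is $P$ by Lemma \ref{merge-lem}. Since $p$ is surjective and $Z=p^{-1}(A)$, its image is $A\cap[\As(X),\As(X)]$, which is all of $A$. Thus $\varphi$ induces an isomorphism $H_2(G)/P\cong A$, which identifies $\varphi$ with the projection. By definition, $\varphi$ is the image of the extension class under (\ref{uct-eq}).
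\end{proof}

\section{Applications}\label{ap-sec}
Any subgroup $K\subset\Ker\psi$ is central, and the quotient $\As(X)/K$ still acts on $X$. The argument above applies to all these quotients.

\begin{thm}\label{gen-thm}
Let $X$ be a rack and $K$ a subgroup of $\Ker\psi$. Let $g_x$ be the image of $e_x$ in $G=\As(X)/K$. Then the evaluation map $H_2(G)\to K$ induces an isomorphism
$$H_2(G)\Big/\sum_{x\in X}\langle g_x,\Stab_G(x)\rangle\cong K\cap\Ker\alpha.$$
\end{thm}
\begin{proof}
Replace $A$ by $K$ and $\bar s_x$ by $g_x$ in Section \ref{proof-sec}. The construction of $p$ and the proof of Lemma \ref{merge-lem} use only the inclusion $K\subset\Ker\psi$. The evaluation map therefore has the stated kernel, and its image is $K\cap[\As(X),\As(X)]=K\cap\Ker\alpha$.
\end{proof}

Theorem \ref{inn-thm} is the case $K=\Ker\psi$, since $A=\Ker\psi\cap\Ker\alpha$. The case $K=1$ says that $H_2(\As(X))$ is generated by the classes $\langle e_x,w\rangle$ with $x\cdot w=x$, which is the stabilizer form of Kuz'min's result for associated groups.

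\begin{rem}
The stabilizers in Theorem \ref{inn-thm} cannot be replaced by centralizers. Let $X=\Z/4$ with $x*y=2y-x$. Then $\Inn(X)\cong(\Z/2)^2$ is generated by $s_0=s_2$ and $s_1=s_3$, and its second homology is the group of order two generated by $\langle s_0,s_1\rangle$. Dividing by products with centralizers would kill this class. The stabilizer of $x$, on the other hand, is $\{1,s_x\}$, and its Pontryagin products with $s_x$ vanish. Hence $A\cong\Z/2$, and by (E2) its generator is $e_0^{-1}e_1^{-1}e_0e_1=e_0^{-1}e_2$.
\end{rem}

\end{document}
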